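# Global weak solutions and singular limit of a regularised Burgers equation in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nondispersive, time-reversible regularisation of the Burgers equation studied by Guelmame, Junca, Clamond and Pego is extended to irrotational flows in any dimension, and to uniformly convex Hamilton–Jacobi equations. Global dissipative weak solutions are constructed past wave breaking, without smallness or symmetry. Every such solution lies between the viscosity solution and its Helmholtz average, up to an error of order $\ell^2$, where $\ell$ is the regularisation length. Convergence through shocks follows as $\ell\to0$, uniformly in time and at the optimal rate. One member of the family has unique global smooth solutions, which obey the same estimates.

## 1. Introduction

Clamond and Dutykh [6] introduced a regularisation of the shallow water equations that adds neither diffusion nor dispersion. The central question for such a reversible model is whether it selects the irreversible entropy solution once shocks have formed. Guelmame, Junca, Clamond and Pego [14] examined this question on the regularised Burgers (rB) equation
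$$u_t+uu_x+\ell^2P_x=0,\qquad P-\ell^2P_{xx}=\tfrac12u_x^2. \tag{1.1}$$
They constructed global weak solutions and obtained the Burgers equation as $\ell\to0$, up to an unidentified forcing term. Guelmame [12] proved that this term vanishes. Guelmame and Houamed [13] obtained the rate $\ell^{1/(2p)}$ in $L^p$, on bounded time intervals, for solutions built by vanishing viscosity.

These results are one-dimensional, as is the convergence theorem of Cao and Schäfer [5] for the pressureless information geometric regularisation. Leray-type regularisations make sense in any dimension and converge before shocks form [11], but they can select non-entropic jumps [2]. The convergent nonlocal approximations of [7, 16] rely on upwinding. I know of no earlier proof that a reversible regularisation converges through shocks in several dimensions.

This paper gives such a proof. In several dimensions, the admissible irrotational solution of $v_t+(v\cdot\nabla)v=0$ is $v=\nabla V$, where $V$ is the viscosity solution of
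$$V_t+H(\nabla V)=0,\qquad x\in\mathbb R^d, \tag{1.2}$$
with $H(p)=\frac12|p|^2$. We allow any smooth $H$ with $\lambda I\le H''\le\Lambda I$, $\lambda>0$, and study
$$\phi_t+H(\nabla\phi)+\kappa\,\ell^2P=0,\qquad P-\ell^2\Delta P=\tfrac12\operatorname{tr}\big(\nabla^2\phi\,H''(\nabla\phi)\,\nabla^2\phi\big), \tag{1.3}$$
where $0<\kappa\le2$. For $d=\kappa=1$, the function $u=\phi_x$ solves (1.1), or its generalisation in [12]. The initial datum is assumed to satisfy
$$\phi_0\in H^2_{\rm loc}(\mathbb R^d),\qquad|\nabla\phi_0|\le K,\qquad\Delta\phi_0\le M, \tag{1.4}$$
with arbitrary constants $K,M\ge0$.

For $\kappa<2$, smooth solutions break down, and we prove that global dissipative solutions exist (Theorem 4.2). For $\kappa=2$, smooth solutions are global (Theorem 3.3). In both cases, with $\mathfrak G$ the kernel of $(1-\ell^2\Delta)^{-1}$, we prove that
$$\mathfrak G*V-M\ell^2\ \le\ \phi\ \le\ V\qquad\text{for all }t\ge0$$
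(Theorem 5.1). Hence $\phi\to V$ uniformly at the rate $\ell$, and $\nabla\phi\to\nabla V$ in $L^p_{\rm loc}$ at the rate $\ell^{1/p}$ for $1\le p\le2$. The constants do not depend on time, and no structure is assumed of the shock set.

The one-dimensional existence theory uses an $H^1$ energy and the fact that $u_x$ solves a scalar Riccati equation [4, 12, 14]. For $d\ge2$ we have neither. Only the trace of $\nabla^2\phi$ has a one-sided bound, and the other components are singular integrals of that trace.

We keep the Young measure strategy of Xin and Zhang [18], with a truncation in the spirit of [12, 19], and add three ingredients. First, $\phi-\ell^2\Delta\phi$ is a supersolution of (1.2), while $\phi$ is a subsolution. This replaces the energy. Second, concentration of $|\nabla^2\phi|^2$ is excluded by a form of the stability of the Hodge decomposition, due to Iwaniec and Sbordone [15]. Third, oscillations are excluded by a convexity inequality and a renormalisation, in the sense of DiPerna and Lions [8], in two unknowns. The transported weight used in that step recalls the method of Bresch and Jabin [3].

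Section 2 derives the equation. Section 3 treats smooth solutions and Section 4 weak solutions. The limit $\ell\to0$ is studied in Section 5, and the optimality of the rates in Section 6.

## 2. Derivation of the equation

We use the notation
$$u=\nabla\phi,\quad A=\nabla^2\phi,\quad\theta=\Delta\phi,\quad b=H'(u),\quad L=u\cdot b-H(u),\quad Q=\tfrac12\nabla b:A,$$
so that $P=\mathfrak G*Q$. Matrices carry the Frobenius norm. The kernel $\mathfrak G=\mathfrak G_\ell$ is positive, decays exponentially, and satisfies
$$\int\mathfrak G=1,\qquad\int|x|^2\mathfrak G=2d\ell^2,\qquad\|\nabla\mathfrak G\|_1=C_d/\ell. \tag{2.1}$$

For $d=1$ and $H=\frac12u^2$, equation (1.3) gives
$$u_t+uu_x=\ell^2\big(u_{txx}+(3-\kappa)u_xu_{xx}+uu_{xxx}\big).$$
This is the Galilean-invariant family of [14, Section 2], whose Hamiltonian member (1.1) is $\kappa=1$. Equation (1.3) is a rotation-invariant extension of that family when $H=\frac12|u|^2$. For every $H$, it is invariant under the time reversal $\phi(t,x)\mapsto-\phi(-t,-x)$. Its linearisation about an affine solution is the same as that of (1.2), so it is neither diffusive nor dispersive.

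For $b\in L^2_tH^1_{\rm loc}$ and $f\in L^2_tL^2_{\rm loc}$, the material derivative is the distribution
$$\mathrm Df=f_t+\operatorname{div}(bf)-f\operatorname{div}b .$$
The identity
$$\Delta[H(u)]=\operatorname{div}(b\,\theta)-\theta\operatorname{div}b+2Q \tag{2.2}$$
holds for smooth $\phi$, hence for $\phi\in L^2_tH^2_{\rm loc}$ by density. Applying $1-\ell^2\Delta$ to (1.3) therefore gives
$$\mathrm D\psi=L+(2-\kappa)\ell^2Q,\qquad\psi=\phi-\ell^2\Delta\phi. \tag{2.3}$$
For $\kappa=2$, this is what one gets from $\psi_t+H(\nabla\psi)=0$ by linearising $H$ about the filtered gradient $u$. In the Burgers case it is the rational closure of Galdi and Layton [10].

Replacing $\phi$ by $\phi(t,x+tH'(0))+tH(0)$, we assume from now on that $H(0)=0$ and $H'(0)=0$. Then
$$\tfrac\lambda2|u|^2\le H(u),\,L\le\tfrac\Lambda2|u|^2,\quad|b|\le\Lambda|u|,\quad\tfrac\lambda2|A|^2\le Q\le\tfrac\Lambda2|A|^2,\quad(\operatorname{div}b)^2\le2d\Lambda Q. \tag{2.4}$$
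We put $a=2-\kappa$ and $\alpha=\lambda/(2d)$, so that $Q\ge\alpha\theta^2$. The scaling $\phi=\ell\,\tilde\phi(t/\ell,x/\ell)$ allows us to take $\ell=1$ in the proofs of Sections 3 and 4.

## 3. Existence and breakdown of smooth solutions

**Proposition 3.1 (Breakdown).** *Let $\kappa<2$ and $\Delta\phi_0(x_0)<0$ for some $x_0$. If a solution satisfies $u\in C([0,T],C_b^2)$, then $T<1/(a\alpha|\Delta\phi_0(x_0)|)$.*

*Proof.* Subtracting (2.3) from $\mathrm D\phi=L-\kappa\ell^2P$ gives $\mathrm D\theta=-aQ-\kappa P\le-a\alpha\theta^2$. Integrate along the characteristic issued from $x_0$. ∎

Both existence theorems use the same approximation. Assume $\phi_0(0)=0$. For $0<\varepsilon\le1$, multiply $\phi_0$ by a cut-off $\chi(\varepsilon x)$ with $0\le\chi\le1$, extend it periodically with a large period, and mollify. This gives smooth periodic functions $\phi_0^\varepsilon$ such that
$$\phi_0^\varepsilon\to\phi_0\ \text{ in }H^2_{\rm loc}\cap L^\infty_{\rm loc},\qquad|\nabla\phi_0^\varepsilon|\le K',\qquad\Delta\phi_0^\varepsilon\le M_\varepsilon=M+C\varepsilon,$$
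with $K'$ independent of $\varepsilon$. With these data we solve
$$\mathrm D\psi=L+aR+\varepsilon\Delta\psi,\qquad\phi=\mathfrak G*\psi,\qquad R=\frac Q{1+\varepsilon Q}. \tag{3.1}$$
By (2.2), an equivalent form is
$$\phi_t+H(u)+\mathfrak G*S=\varepsilon\Delta\phi,\qquad S=2Q-aR\ \ge\ \kappa Q. \tag{3.2}$$

**Lemma 3.2.** *Problem (3.1) has a global smooth periodic solution. For $t\le T$, and with $C$ independent of $\varepsilon$,*
$$\theta\le\frac{M_\varepsilon}{1+a\alpha_\varepsilon M_\varepsilon t},\qquad\alpha_\varepsilon=\frac\alpha{1+\varepsilon\alpha M_\varepsilon^2}, \tag{3.3}$$
$$|\phi-\phi_0^\varepsilon|\le C, \tag{3.4}$$
$$\sup_{x}\int_0^T\!\!\int_{B(x,1)}\big(|u|^2+|A|^2\big)\le C. \tag{3.5}$$
*If $\kappa=2$, then also $|u|+|\theta|\le C$.*

*Proof.* Since $A=\nabla\mathfrak G*\nabla\psi$, equation (3.1) is a heat equation whose nonlinearity is locally Lipschitz from $C^{k+1}$ to $C^k$ for each $k\ge0$. It has a local smooth solution, which continues as long as $\|\psi\|_{C^1}$ stays bounded.

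We have $\mathrm D\theta=-aR-\mathfrak G*S+\varepsilon\Delta\theta$. The function $m(t)=\max\theta\ge0$ is therefore nonincreasing and satisfies $m'\le-a\alpha_\varepsilon m^2$. This gives (3.3).

Let $\zeta$ be the mollification of $\phi_0^\varepsilon$ at scale one, so that $|\zeta-\phi_0^\varepsilon|+|\nabla\zeta|+|\nabla^2\zeta|\le C$. At a maximum of $\phi-\zeta$, equation (3.2) gives $\phi_t\le\varepsilon\Delta\zeta\le C$. At a minimum of $\psi-\zeta$, (3.1) and (2.4) give
$$\psi_t\ge L-b\cdot\nabla\zeta+\varepsilon\Delta\zeta\ge-C.$$
Hence $\phi\le\zeta+C$ and $\psi\ge\zeta-C$. Convolving the second bound with $\mathfrak G$ completes the proof of (3.4).

Integrating (3.2) in time and using (3.3)–(3.4), we get $\int_0^T(H(u)+\mathfrak G*S)\,dt\le C$ at every point. Since $\mathfrak G$ has a positive lower bound on the unit ball, (3.5) follows.

Optimising over $s$ in $\nabla f=\nabla\mathfrak G_s*(f-s^2\Delta f)$ gives $\|\nabla f\|_\infty^2\le C\|f\|_\infty\|\Delta f\|_\infty$. With $f=\phi-\zeta$, this yields $\|u\|_\infty^2\le C(1+\|\psi-\zeta\|_\infty)$. At a maximum of $\psi-\zeta$ we then have
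$$\psi_t\le C(1+\|\psi-\zeta\|_\infty)+a/\varepsilon.$$
By Gronwall's lemma, $\psi-\zeta$, $\theta$ and $u$ are bounded, uniformly in $\varepsilon$ if $a=0$. The nonlinearity in (3.1) is now bounded by $C_\varepsilon(1+\|\nabla\psi\|_\infty)$. Duhamel's formula bounds $\|\psi\|_{C^1}$, so the solution is global. ∎

**Theorem 3.3.** *Let $\kappa=2$ and $\nabla\phi_0\in W^{2,\infty}$. Equation (1.3) has a unique solution on $\mathbb R\times\mathbb R^d$ with datum $\phi_0$ such that $\phi-\phi_0$ and $\nabla\psi$ are bounded on bounded time intervals. If $\nabla\phi_0\in C_b^\infty$, this solution is smooth.*

*Proof.* By reversibility, it suffices to consider $t\ge0$. For the solution of (3.1),
$$(\partial_t+b\cdot\nabla-\varepsilon\Delta)\nabla\psi=-A\,H''(u)(\nabla\psi-u). \tag{3.6}$$
Here $\|u\|_\infty\le\|\nabla\psi\|_\infty$ and $\nabla\theta=u-\nabla\psi$. We use the classical logarithmic estimate (cf. [1])
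$$\|A\|_\infty\le C\,(1+\|u\|_\infty+\|\theta\|_\infty)\log(e+\|\nabla\theta\|_\infty).$$
By Lemma 3.2, $N=\|\nabla\psi\|_\infty$ satisfies $N'\le CN\log(e+N)$. Since $N(0)$ is bounded uniformly in $\varepsilon$, so is $N$ on $[0,T]$. Thus $u=\mathfrak G*\nabla\psi$ is bounded in $C^{1,1/2}$ and $\phi_t$ is bounded. A subsequence converges in $C([0,T],C^2_{\rm loc})$ to a solution.

We also have $\|\nabla^{k+1}u\|_\infty\le C\|\nabla^{k+1}\psi\|_\infty$. Differentiating (3.6) $k$ times therefore gives, by induction on $k\ge1$, a linear differential inequality for $\|\nabla^{k+1}\psi\|_\infty$. This proves smoothness.

Finally, two solutions in the stated class have Lipschitz fields $b_1,b_2$ and a bounded difference $f=\psi_1-\psi_2$. By (2.3),
$$|f_t+b_1\cdot\nabla f|\le C\|u_1-u_2\|_\infty\le C\|f\|_\infty .$$
Gronwall's lemma gives $f=0$. ∎

## 4. Global weak solutions: dissipative case

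For $\kappa<2$, Proposition 3.1 shows that weak solutions are needed. As in Lions's treatment of (1.2) [17], admissibility is expressed by a one-sided bound on the Laplacian.

**Definition 4.1.** A function $\phi$ is a *dissipative solution* of (1.3) with datum $\phi_0$ if, for every $T>0$:

- $\phi\in C([0,T],L^1_{\rm loc})\cap L^2([0,T],H^2_{\rm loc})$, $\phi(0)=\phi_0$, and $\phi-\phi_0$ is bounded on $[0,T]\times\mathbb R^d$;
- $P=\mathfrak G*Q$ belongs to $L^1([0,T],L^1_{\rm loc})$, and (1.3) holds in the sense of distributions;
- $\Delta\phi$ is bounded from above on $[0,T]\times\mathbb R^d$.

Integration of (1.3) in time shows, as above, that such a solution satisfies (3.5).

**Theorem 4.2.** *Let $d\ge1$, $0<\kappa<2$, $\ell>0$, and let $\phi_0$ satisfy (1.4). Then (1.3) has a global dissipative solution, which satisfies the Oleinik inequality*
$$\operatorname{div}u\le\frac{M}{1+a\alpha Mt}. \tag{4.1}$$
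*Moreover, $\nabla u\in L^r_{\rm loc}([0,\infty)\times\mathbb R^d)$ for some $r>2$ that depends only on $d,\lambda,\Lambda,\kappa$.*

Three lemmas are needed. A relation such as $\mathrm Df\le g$ is said to hold *with datum* $f^0$ if it remains true across $t=0$ when we set $f=f^0$ and $b=0$ for $t<0$, and extend the source terms by zero.

**Lemma 4.3 (Chain rule).** *Let $b\in L^2_tH^1_{\rm loc}$, $f_i\in L^2_tL^2_{\rm loc}$ and $g_i\in L^1_tL^1_{\rm loc}$. Suppose that $\mathrm Df_i\le g_i$ with data $f_i^0\in L^2_{\rm loc}$. Let $\Phi$ be $C^1$, with bounded nonnegative partial derivatives, on a convex set containing the values of $f$ and $f^0$. Then $\mathrm D\Phi(f)\le\sum_i\partial_i\Phi(f)g_i$ with datum $\Phi(f^0)$. For equalities, the sign condition can be dropped.*

*Proof.* Let $f^\delta$ be a mollification in $x$. By the commutator lemma [8, Lemma II.1], $(b\cdot\nabla f_i)^\delta-b\cdot\nabla f_i^\delta\to0$ in $L^1_tL^1_{\rm loc}$. Hence $\partial_tf_i^\delta\le-b\cdot\nabla f_i^\delta+g_{i,\delta}$, where $g_{i,\delta}\to g_i$ in that space. The right-hand side is locally integrable, so a further mollification in time justifies multiplication by $\partial_i\Phi(f^\delta)$. Sum over $i$ and let $\delta\to0$. ∎

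**Lemma 4.4.** *Let $u$ satisfy (3.5), and let $0\le f\le Ce^{k|x|}$, $g\ge0$ and $c>0$. Suppose that*
$$f_t+\operatorname{div}(bf)+c|u|^2f\le Cf+g$$
*with datum $0$. Put $\omega=\exp(-(k+1)\sqrt{1+|x|^2})$. Then $\int_0^T\!\int\omega f\le C'\int_0^T\!\int\omega g$, where $C'$ depends only on $c,C,k,\Lambda,T$.*

*Proof.* By (3.5), $\omega f(1+|u|^2)$ is integrable, so $\omega$ is an admissible test function. We have $|b\cdot\nabla\omega|\le(k+1)\Lambda|u|\,\omega\le(c|u|^2+C_1)\,\omega$. Gronwall's lemma concludes. ∎

The next lemma is a variant of a result in [15]. We include a short proof.

**Lemma 4.5.** *There is a function $\eta(r)$, tending to $0$ as $r\downarrow2$, such that for all $f\in C_c^\infty(\mathbb R^d)$ and $\beta\in C_c^\infty(\mathbb R^d,\mathbb R^d)$,*
$$\Big|\int|\Delta f|^{r-2}\Delta f\,\operatorname{div}\beta-\int|\nabla^2f|^{r-2}\nabla^2f:\nabla\beta\Big|\le\eta(r)\,\|\nabla^2f\|_r^{r-1}\|\nabla\beta\|_r .$$

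*Proof.* Let $2<r\le3$ and $s=r/(r-1)$. The operator $\mathcal R=\nabla^2\Delta^{-1}$ is an isometry in $L^2$ and is bounded in $L^{3/2}$ and $L^3$. By the Riesz–Thorin theorem, its norms in $L^r$ and $L^s$ are at most $1+o(1)$ as $r\downarrow2$.

Normalise $\|\Delta f\|_r=1$, and set
$$X=\nabla^2f,\qquad Y=\mathcal R\big(|\Delta f|^{r-2}\Delta f\big),\qquad Z=|X|^{r-2}X.$$
Then $d^{-1/2}\le\|X\|_r\le1+o(1)$ and $\|Y\|_s\le1+o(1)$. By Plancherel's theorem, the first integral in the statement equals $\int Y:\nabla\beta$. In particular $\int X:Y=1$. It suffices to show that $\|Y-Z\|_s=o(1)$, uniformly in $f$.

Taylor's formula for $|\cdot|^s/s$ at the point $Z$ gives
$$\tfrac{s-1}2\,(|Y|+|Z|)^{s-2}|Y-Z|^2\le\tfrac1r|X|^r+\tfrac1s|Y|^s-X:Y.$$
The integral of the right-hand side is $o(1)$. By Hölder's inequality,
$$\|Y-Z\|_s^2\le\big\||Y|+|Z|\big\|_s^{2-s}\int(|Y|+|Z|)^{s-2}|Y-Z|^2=o(1).\qquad∎$$

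*Proof of Theorem 4.2.* We let $\varepsilon\to0$ in the solutions $\phi^\varepsilon$ of Lemma 3.2. Step 1 excludes concentration of their Hessians. Step 2 passes to the limit, up to a defect. Step 3 derives a transport inequality for the defect, and Step 4 shows that it vanishes.

**Step 1: Higher integrability.** We omit the index $\varepsilon$. Fix $T$, an exponent $r\in(2,\frac52]$, and $\chi\in C_c^\infty(\mathbb R^d)$ with $0\le\chi\le1$. On $[0,T]\times\operatorname{supp}\chi$, the function $\phi$ is bounded and $\theta$ is bounded above. Hence, for a suitable constant $C_0$, the function $n=\psi+C_0$ satisfies $n\ge1$ and $|n+\theta|\le C$ there.

Put $\mathcal A=\|\chi^2A\|_r$ and $\mathcal U=\|\chi u\|_r$. Integration by parts gives
$$\mathcal U^r=-\int\phi\,\operatorname{div}(\chi^r|u|^{r-2}u)\le C\big(\mathcal U^{r-2}\mathcal A+\mathcal U^{r-1}\big).$$
Therefore
$$\mathcal U\le C(1+\mathcal A)^{1/2},\qquad\|\chi^2n\|_r\le C(1+\mathcal A). \tag{4.2}$$

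From (3.1), $R\le Q$ and the convexity of $n\mapsto n^{r-1}$, we get
$$\frac d{dt}\int\chi^{2r}n^{r-1}\le\int\chi^{2r}\big[n^{r-1}\operatorname{div}b+(r-1)n^{r-2}(aQ+L)\big]+\int n^{r-1}\big(b\cdot\nabla\chi^{2r}+\varepsilon\Delta\chi^{2r}\big).$$
By (4.2), the last integral and the term containing $L$ are bounded by $C(1+\mathcal A)^{r-1/2}\le C(1+\mathcal A^2)$. For the other terms we use
$$n^{r-2}\le(\sqrt d\,|A|)^{r-2}+C,\qquad\big|n^{r-1}+|\theta|^{r-2}\theta\big|\le C(1+|\theta|)^{r-2}.$$
Setting $J=\int\chi^{2r}|A|^{r-2}Q\ge\frac\lambda2\mathcal A^r$, we obtain
$$\frac d{dt}\int\chi^{2r}n^{r-1}\le-\int\chi^{2r}|\theta|^{r-2}\theta\operatorname{div}b+a(r-1)d^{\frac{r-2}2}J+C(1+\mathcal A^2).$$

Now apply Lemma 4.5 to $f=\chi^2\phi$ and $\beta=\chi^2b$. We have
$$\|\nabla^2f-\chi^2A\|_r+\|\nabla\beta-\chi^2\nabla b\|_r\le C(1+\mathcal U),$$
so moving the cut-off outside the derivatives costs at most $C(1+\mathcal A)^{r-1/2}$. Since $A:\nabla b=2Q$ and $|\nabla b|\le\Lambda|A|$, it follows that
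$$\int\chi^{2r}|\theta|^{r-2}\theta\operatorname{div}b\ge2J-\eta(r)\Lambda\mathcal A^r-C(1+\mathcal A^2).$$

Choose $r$ so close to $2$ that $2-a(r-1)d^{(r-2)/2}\ge\kappa/2$ and $\eta(r)\Lambda\le\kappa\lambda/8$. Then
$$\frac d{dt}\int\chi^{2r}n^{r-1}+\frac{\kappa\lambda}8\mathcal A^r\le C(1+\mathcal A^2).$$
The term $\mathcal A^2$ is absorbed because $r>2$. The initial value of the integral is bounded because $r-1\le2$. Hence
$$A^\varepsilon\ \text{ is bounded in }L^r_{\rm loc}([0,\infty)\times\mathbb R^d). \tag{4.3}$$

**Step 2: The weak limit.** By (3.2)–(3.5), $\phi^\varepsilon$ is locally bounded in $L^\infty\cap W^{1,1}$ of space-time, up to $t=0$. Along a subsequence, $\phi^\varepsilon\to\phi$ in $L^2_{\rm loc}$. Interpolation with (3.5) gives $u^\varepsilon\to u$ in $L^2_{\rm loc}$, and we may assume that both limits hold almost everywhere. The bounds (3.3)–(3.5) and (4.3) pass to the limit. In particular (4.1) holds. From now on, symbols without the index $\varepsilon$ are computed from $\phi$.

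On symmetric matrices, use the scalar product $\langle X,Y\rangle=\operatorname{tr}(XH''(u)Y)$, with norm $|\cdot|_u$. Thus $Q=\frac12|A|_u^2$ and $\operatorname{div}b=\langle I,A\rangle$. After a further extraction, $A^\varepsilon-A$ generates a Young measure. We denote its variable by $\Xi$ and its averages by a bar, so that $\overline\Xi=0$. By (4.3), it represents the weak $L^1_{\rm loc}$ limits of expressions that grow at most quadratically in $A^\varepsilon$. In particular,
$$Q^\varepsilon\rightharpoonup Q+\sigma,\qquad\sigma=\tfrac12\overline{|\Xi|_u^2}.$$
Moreover, $0\le Q^\varepsilon-R^\varepsilon\le\varepsilon^{(r-2)/2}(Q^\varepsilon)^{r/2}\to0$ in $L^1_{\rm loc}$.

The tails of the convolution in (3.2) are controlled by (3.5). We conclude that
$$\phi_t+H(u)+\kappa\,\mathfrak G*(Q+\sigma)=0,\qquad\phi(0)=\phi_0, \tag{4.4}$$
with $\phi_t\in L^1([0,T],L^1_{\rm loc})$. It remains to prove that $\sigma=0$.

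**Step 3: An inequality for the defect.** By (2.2) and (4.4), $\mathrm D\psi=L+aQ-\kappa\sigma$ with datum $\psi_0=\phi_0-\Delta\phi_0$. Put $\tilde A=A-I/a$ and $\gamma=|I|_u^2/(2a)$. Then $\gamma$ is bounded and
$$\operatorname{div}b-aQ=\gamma-\tfrac a2|\tilde A|_u^2.$$
Define $\mathcal Tf=f_t+\operatorname{div}(bf)+(L-\gamma)f$. Since $\psi$ is locally bounded below, Lemma 4.3 applies locally and gives
$$\mathcal Te^{-\psi}=\tfrac12e^{-\psi}\big(\kappa\overline{|\Xi|_u^2}-a|\tilde A|_u^2\big). \tag{4.5}$$

The functions $w^\varepsilon=e^{-\psi^\varepsilon}$ are bounded by $Ce^{K'|x|}$. By (3.1),
$$w_t^\varepsilon+\operatorname{div}(b^\varepsilon w^\varepsilon)+L^\varepsilon w^\varepsilon\le w^\varepsilon(\operatorname{div}b^\varepsilon-aR^\varepsilon)+\varepsilon\Delta w^\varepsilon.$$
Their weak limit is $w=e^{-\psi}\,\overline{e^{\operatorname{tr}\Xi}}$, and it satisfies
$$\mathcal Tw\le-\tfrac a2e^{-\psi}\,\overline{e^{\operatorname{tr}\Xi}|\tilde A+\Xi|_u^2}\le0. \tag{4.6}$$
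Both (4.5) and (4.6) hold with datum $e^{-\psi_0}$.

The defect $\rho=w-e^{-\psi}$ is nonnegative by Jensen's inequality, and its datum is $0$. Subtract (4.5) from (4.6), using $a+\kappa=2$ and $\overline{|\Xi|_u^2}=\overline{|\tilde A+\Xi|_u^2}-|\tilde A|_u^2$. This gives
$$\mathcal T\rho\le-\tfrac12e^{-\psi}\,\Gamma,\qquad\Gamma=\overline{(ae^{\operatorname{tr}\Xi}+\kappa)\,|\tilde A+\Xi|_u^2}-2|\tilde A|_u^2.$$

For any $m>0$ we have $m|X|_u^2\ge4\langle X,\tilde A\rangle-\frac4m|\tilde A|_u^2$. Take $X=\tilde A+\Xi$ and $m=ae^{\operatorname{tr}\Xi}+\kappa$, and average:
$$\Gamma\ge2|\tilde A|_u^2\big(1-\overline{F(\operatorname{tr}\Xi)}\big),\qquad F(y)=\frac2{ae^y+\kappa}.$$
Now $F(0)=1$ and $F''(y)\le C_\kappa e^y$, with $C_\kappa=2a/\kappa^2$. Jensen's inequality for the convex function $C_\kappa e^y-F(y)$ gives
$$\overline{F(\operatorname{tr}\Xi)}-1\le C_\kappa\big(\overline{e^{\operatorname{tr}\Xi}}-1\big)=C_\kappa e^{\psi}\rho.$$
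Consequently,
$$\mathcal T\rho\le C_\kappa|\tilde A|_u^2\,\rho. \tag{4.7}$$

**Step 4: The defect vanishes.** The coefficient in (4.7) need not be bounded, so Gronwall's lemma does not apply directly. For $\delta>0$, let
$$\Phi_\delta=\frac{w\rho}{\rho+\delta w}.$$
On the convex set $\{w>0,\ \rho\ge0\}$, this function is homogeneous of degree one and has bounded nonnegative partial derivatives. Lemma 4.3, Euler's identity, (4.6) and (4.7) give
$$\mathcal T\Phi_\delta\le g_\delta,\qquad g_\delta=C_\kappa|\tilde A|_u^2\,w\,\frac{\delta w\rho}{(\rho+\delta w)^2},$$
with datum $0$. Since $L\ge\frac\lambda2|u|^2$ and $\Phi_\delta\le w$, Lemma 4.4 applies with $k=K'$. It yields $\iint\omega\Phi_\delta\le C'\iint\omega g_\delta$, with $C'$ independent of $\delta$.

As $\delta\to0$, $\omega g_\delta$ tends to zero almost everywhere. It is dominated by $C(1+|A|^2)e^{-|x|}$, which is integrable by (3.5). Meanwhile $\Phi_\delta$ increases to $w\mathbf 1_{\{\rho>0\}}$. Hence $\rho=0$ almost everywhere.

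By strict convexity of the exponential, the Young measure is supported in $\{\operatorname{tr}\Xi=0\}$. With (4.3), this gives $\Delta\phi^\varepsilon\to\Delta\phi$ in $L^2_{\rm loc}$. The interior $H^2$ estimate for the Laplacian then gives $A^\varepsilon\to A$ in $L^2_{\rm loc}$. Thus $\sigma=0$, and (4.4) is (1.3). ∎

## 5. The limiting case $\ell\to0$

The viscosity solution of (1.2) with datum $\phi_0$ is given by the Hopf–Lax formula
$$V(t,x)=\min_y\Big\{\phi_0(y)+tH^*\Big(\frac{x-y}t\Big)\Big\},$$
where $H^*$ is the Legendre transform of $H$. It is Lipschitz, it solves (1.2) almost everywhere, and $v=\nabla V$ satisfies $|v|\le K$ [9, Sections 3.3 and 10.3].

**Theorem 5.1.** *Let $\phi_0$ satisfy (1.4). Let $\phi$ be any dissipative solution if $\kappa<2$, or the solution of Theorem 3.3 if $\kappa=2$. Then, for every $t\ge0$, we have $\Delta\phi\le M$ and*
$$\mathfrak G*V-M\ell^2\le\phi\le V\qquad\text{a.e. in }\mathbb R^d. \tag{5.1}$$
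*In particular,*
$$0\le V-\phi\le\sqrt{2d}\,K\ell+M\ell^2. \tag{5.2}$$
*For $\ell\le1$, $1\le p\le2$ and every ball $B$ of radius one,*
$$\|V-\phi\|_{L^1(B)}\le C_d(K+M)\,\ell^2,\qquad\|u-v\|_{L^p(B)}\le C_d(K+M)\,\ell^{1/p}, \tag{5.3}$$
*where $C_d$ depends only on the dimension.*

*Proof.* **Step 1: Upper bound.** Let $\phi^\delta$ be a mollification of $\phi$ in $x$. Since $P\ge0$, Jensen's inequality gives $\phi_t^\delta+H(\nabla\phi^\delta)\le0$. Along a straight line with velocity $\xi$, the function $\phi^\delta$ is absolutely continuous, and its derivative is at most $\xi\cdot\nabla\phi^\delta-H(\nabla\phi^\delta)\le H^*(\xi)$. Integrating, minimising over the starting point and letting $\delta\to0$, we get $\phi\le V$.

**Step 2: Lower bound.** Put $z=\psi-V+M\ell^2$. Its datum is $\ell^2(M-\Delta\phi_0)\ge0$. On $[0,T]\times\mathbb R^d$ we have $z\ge-N$ for some $N>0$, because $\phi-V$ is bounded and $\Delta\phi$ is bounded above. Since $\mathrm DV=b\cdot v-H(v)$, equation (2.3) gives
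$$\mathrm Dz=H(v)-H(u)-H'(u)\cdot(v-u)+a\ell^2Q\ \ge\ \tfrac\lambda2|u-v|^2+a\ell^2Q.$$
Let $z_-=\max(-z,0)$ and $f=z_-^2$. By Lemma 4.3,
$$f_t+\operatorname{div}(bf)\le z_-\big(z_-\operatorname{div}b-2a\ell^2Q\big)-\lambda z_-|u-v|^2,$$
with datum $0$.

If $a>0$, the first term on the right is at most $Cz_-^3\le CNf$, by the last inequality in (2.4). If $a=0$, it is at most $Cf$, because $\operatorname{div}b$ is bounded. The second term is at most $-\frac\lambda N\big(\frac12|u|^2-K^2\big)f$. Lemma 4.4 with $g=0$ gives $f=0$, that is,
$$\phi-\ell^2\Delta\phi\ge V-M\ell^2.$$
By continuity in time, this holds in $\mathcal D'(\mathbb R^d)$ for every $t$. Convolution with $\mathfrak G$ gives (5.1), and $\phi\le V$ gives $\Delta\phi\le M$. Estimate (5.2) follows from (2.1).

**Step 3: Integral estimates.** Letting $\ell\to0$ along the solutions of Theorem 4.2 shows that $\Delta V\le M$. Put $E=V-\phi$, and let $\|\cdot\|_{\rm ul}$ denote the supremum of the total mass over balls of radius one.

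If $\Delta f\le M$, then $|\Delta f|\le2M-\Delta f$ as measures. Testing this with a cut-off, for $f=V$ and $f=V-E$, gives
$$\|\Delta V\|_{\rm ul}+\|\Delta E\|_{\rm ul}\le C_d(K+M).$$
By (5.1), $0\le E\le\ell^2(M-\mathfrak G*\Delta V)$. This proves the first bound in (5.3). The formula $\nabla E=\nabla\mathfrak G*(E-\ell^2\Delta E)$ and (2.1) then prove the second bound for $p=1$.

For $p=2$, apply the identity $\int\chi|\nabla f|^2=-\int\chi f\Delta f+\frac12\int f^2\Delta\chi$ to mollifications of $E$. We obtain
$$\|\nabla E\|_{L^2(B)}^2\le C_d(K+M)\|E\|_\infty, \tag{5.4}$$
and (5.2) concludes. The other exponents follow by interpolation. ∎

**Remark 5.2.** Every $K$-Lipschitz datum $V_0$ is covered after filtering. Indeed, $\phi_0=\mathfrak G*V_0$ satisfies (1.4) with $M=\sqrt{2d}K/\ell$, and $|\phi_0-V_0|\le\sqrt{2d}K\ell$. For $\kappa<2$, the corresponding solutions stay within $3\sqrt{2d}K\ell$ of the viscosity solution with datum $V_0$, for all time.

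## 6. Optimality of the rates

We say that $v$ *has a shock* if there are a time $T$, a ball $B$, a unit vector $\nu$ and a constant $c_0>0$ such that
$$\int_0^T\!\!\int_B\min\{1,|v(t,x+h\nu)-v(t,x)|^2\}\,dx\,dt\ge c_0h\qquad\text{for small }h>0. \tag{6.1}$$
This holds whenever $v$ jumps across a moving $C^1$ front.

**Theorem 6.1.** *In the setting of Theorem 5.1, suppose that $v$ has a shock. Let $B'$ be the ball concentric with $B$ and of twice the radius. There is $c>0$ such that, for small $\ell$ and $1\le p\le2$,*
$$\int_0^T\!\!\int_{B'}|u-v|^p\ge c\,\ell,\qquad\sup_{t\le T}\|V-\phi\|_\infty\ge c\,\ell.$$

*Proof.* By (1.2), (1.3) and the convexity of $H$,
$$\kappa\ell^2P=E_t+H(v)-H(u)\le E_t+\Lambda K|\nabla E|.$$
By (5.3), the integral of $\ell^2P$ over $[0,T]$ times any fixed ball is $O(\ell)$. Since $P=\mathfrak G*Q$ and $Q\ge\frac\lambda2|A|^2$, it follows that $\int_0^T\!\int_{B'}|\nabla u|^2\le C/\ell$.

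Use $\min\{1,|y|\}^2\le|y|^p$ and the triangle inequality in (6.1). This gives
$$\sqrt{c_0h}\le2\Big(\int_0^T\!\!\int_{B'}|u-v|^p\Big)^{1/2}+\frac{Ch}{\sqrt\ell}.$$
Taking $h$ equal to a small multiple of $\ell$ proves the first bound. The second follows from the case $p=2$ and (5.4). ∎

## 7. Conclusion and discussion

In every dimension, the reversible equation (1.3) has global solutions, and they select the viscosity solution at the optimal rate. The selection comes from the signs in (1.3) and (2.3). It does not require a loss of regularity, since it also occurs for the smooth reversible flow with $\kappa=2$.

Uniqueness of dissipative solutions for $\kappa<2$ is not proved here, although Theorem 5.1 applies to all of them. Theorem 4.2 assumes the one-sided bound in (1.4), which the one-dimensional existence theorem of [14] does not need. No conserved energy is claimed for $d\ge2$. The proofs use the convexity of $H$ and the absence of vorticity, and they do not cover the regularised shallow water system.

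## References

1. J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, *Comm. Math. Phys.* 94 (1984).
2. H. S. Bhat, R. C. Fetecau, The Riemann problem for the Leray–Burgers equation, *J. Differential Equations* 246 (2009).
3. D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier–Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, *Ann. of Math.* 188 (2018).
4. A. Bressan, A. Constantin, Global dissipative solutions of the Camassa–Holm equation, *Anal. Appl.* 5 (2007).
5. R. Cao, F. Schäfer, Information geometric regularization of unidimensional pressureless Euler equations yields global strong solutions, arXiv:2411.15121.
6. D. Clamond, D. Dutykh, Non-dispersive conservative regularisation of nonlinear shallow water (and isentropic Euler) equations, *Commun. Nonlinear Sci. Numer. Simul.* 55 (2018).
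7. G. M. Coclite, K. H. Karlsen, N. H. Risebro, Upwind filtering of scalar conservation laws, arXiv:2501.18340.
8. R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).
9. L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.
10. G. P. Galdi, W. J. Layton, Approximation of the larger eddies in fluid motions II, *Math. Models Methods Appl. Sci.* 10 (2000).
11. S. S. Ghoshal, P. Venkatesh, E. Wiedemann, A non-conservative, non-local approximation of the Burgers equation, arXiv:2410.16743.
12. B. Guelmame, On a Hamiltonian regularization of scalar conservation laws, arXiv:2403.02218.
13. B. Guelmame, H. Houamed, Convergence rate for a regularized scalar conservation law, arXiv:2403.03794.
14. B. Guelmame, S. Junca, D. Clamond, R. L. Pego, Global weak solutions of a Hamiltonian regularised Burgers equation, arXiv:2402.15545.
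15. T. Iwaniec, C. Sbordone, Weak minima of variational integrals, *J. Reine Angew. Math.* 454 (1994).
16. A. Keimer, L. Pflug, Nonlocal approximation principle for entropy solutions of scalar conservation laws, arXiv:2605.00635.
17. P.-L. Lions, *Generalized Solutions of Hamilton–Jacobi Equations*, Pitman, 1982.
18. Z. Xin, P. Zhang, On the weak solutions to a shallow water equation, *Comm. Pure Appl. Math.* 53 (2000).
19. P. Zhang, Y. Zheng, Weak solutions to a nonlinear variational wave equation with general data, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 22 (2005).
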